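\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\simq}{\sim_{\mathbb{Q}}}
\DeclareMathOperator{\glct}{glct}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}

\title[Log canonical thresholds via the plane]{Log canonical thresholds of del Pezzo surfaces of degrees 2 and 4 via the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheltsov determined the global log canonical thresholds of complex non-singular del Pezzo surfaces. Martinez-Garcia extended the computation to every characteristic by giving new arguments in degrees $2$ and $4$.

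We give a short proof of his theorem. In both degrees we push divisors forward to the plane and apply one elementary lemma: an effective $\bbQ$-divisor of degree at most $2$ on $\bbP^2$ is log canonical unless some line appears in it with coefficient greater than $1$. The proof uses no vanishing theorem, no connectedness principle and no classification of curves on the quartic surface.
\end{abstract}

\maketitle

\section{Introduction and definitions}
The global log canonical threshold of a Fano variety measures how singular its anticanonical $\bbQ$-divisors can be. It is the algebraic counterpart of Tian's $\alpha$-invariant. We work over an algebraically closed field $k$ of arbitrary characteristic, and all surfaces are projective and non-singular.

Let $\Delta$ be a $\bbQ$-divisor, not necessarily effective, on a surface $X$. Let $\sigma\colon\widetilde X\to X$ be the blow-up of a point $p$, with exceptional curve $E$. We mark strict transforms with a tilde. The \emph{log pullback} of $\Delta$ is
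\[
\sigma^*\Delta-E=\widetilde\Delta+(\mult_p\Delta-1)E.
\]
Iterating, we obtain the log pullback under any sequence of blow-ups.

\begin{dfn}\label{dfn:lc}
The pair $(X,\Delta)$ is \emph{log canonical at $p$} if the components of $\Delta$ through $p$ have coefficients at most $1$, and so do the exceptional curves in the log pullback of $\Delta$ under every sequence of blow-ups of points lying over $p$. The pair is \emph{log canonical} if this holds at every point.
\end{dfn}

This agrees with the usual definition, because birational morphisms of surfaces factor into blow-ups of points.

\begin{dfn}
For an effective $\bbQ$-divisor $D\neq0$ on $X$, let $\lct(X,D)$ be the largest $\lambda$ for which $(X,\lambda D)$ is log canonical. A \emph{del Pezzo surface} is a surface $S$ with $-K_S$ ample. Its \emph{degree} is $K_S^2$, and its \emph{global log canonical threshold} is
\[
\glct(S)=\inf\{\lct(S,D)\ :\ D\geq0,\ D\simq-K_S\}.
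\]
\end{dfn}

Over $\mathbb{C}$, the thresholds of the members of $|-K_S|$ were studied by Park \cite{Park}, and $\glct(S)$ was computed in all degrees by Cheltsov \cite[Thm.~1.7]{Ch08}. Martinez-Garcia \cite{MG} observed that Cheltsov's arguments carry over to every characteristic when $K_S^2\neq2,4$. His main theorem settles the two remaining degrees, and it is the result we reprove.

\begin{thm}[Main Theorem]\label{thm:main}
For a non-singular del Pezzo surface $S$ of degree $2$ or $4$ over $k$, we have
\[
\glct(S)=\omega:=
\begin{cases}
5/6 & \text{if $K_S^2=2$ and no member of $|-K_S|$ has a tacnode,}\\
3/4 & \text{if $K_S^2=2$ and some member of $|-K_S|$ has a tacnode,}\\
2/3 & \text{if $K_S^2=4$.}
\end{cases}
\]
\end{thm}

\subsection{Organisation of the article and techniques used}
Section \ref{sec:tools} proves the lemma on the plane quoted in the abstract (Lemma \ref{lem:plane}). To test log canonicity at $p\in S$, we apply it to a push-forward under a morphism $S\to\bbP^2$ which is \'etale at $p$. In degree $4$ (section \ref{sec:4}) the morphism is a blow-down. In degree $2$ (section \ref{sec:2}) it is the anticanonical double cover, and at its ramification points a multiplicity bound suffices.

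Let us compare this with the earlier proofs. In degree $4$, Cheltsov \cite[\S3]{Ch08} shows that the non-klt locus is finite, contracts $S$ to $\bbP^2$, and contradicts the Koll\'ar--Shokurov connectedness principle. That principle rests on Kawamata--Viehweg vanishing. To avoid it, \cite{MG} classifies lines and conics on $S$, constructs families of cubics, and builds auxiliary $\bbQ$-divisors according to the position of a point and a tangent direction. It also uses a local inequality from \cite{Ch14}. Vanishing theorems for del Pezzo surfaces in positive characteristic have since been proved \cite[Prop.~A.1]{CT}, but we do not need them. We keep Cheltsov's contraction, after which B\'ezout's theorem and one blow-up of the plane finish the argument.

In degree $2$, the proofs in \cite{Ch08,MG,CPW} show that the pair is log canonical outside a finite set, blow up a bad point, and analyse the anticanonical curve through a bad infinitely near point. Lemma \ref{lem:plane} replaces these steps too. The upper bound requires a cuspidal or tacnodal member of $|-K_S|$. We include a proof that one exists which works uniformly in all characteristics, including $2$ and $3$.

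Several ingredients are borrowed. Lemma \ref{lem:adj} is inversion of adjunction, and its proof by blow-ups is standard (see \cite{Ch14,MG}). Over $\mathbb{C}$, the statement of Lemma \ref{lem:plane} is implicit in Cheltsov's use of connectedness. In characteristic $0$, Proposition \ref{prop:2} is contained in \cite[Thm.~1.12]{CPW}. The use of convexity and the intersection estimates in that proposition come from \cite{Ch08}. Bounding a threshold by projecting to projective space is a technique due to Pukhlikov, used for instance in \cite{dFEM}. Our contribution is the direct proof of Lemma \ref{lem:plane} and the reduction of both degrees to it.

\section{Basic tools}\label{sec:tools}
\subsection{Results in log canonicity}
The log pullback is an order-preserving affine function of $\Delta$, and its formation commutes with \'etale base change. Hence Definition \ref{dfn:lc} gives the following properties.
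\begin{itemize}
\item If $(X,\Delta)$ is log canonical at $p$ and $\Delta'\leq\Delta$, then so is $(X,\Delta')$.
\item The $\bbQ$-divisors $\Delta$ with $(X,\Delta)$ log canonical form a convex set.
\item If $f\colon X\to Y$ is a surjective morphism of surfaces, \'etale at $p$, and $(Y,B)$ is log canonical at $f(p)$, then $(X,f^*B)$ is log canonical at $p$.
\item The pair $(X,\Delta)$ is log canonical at $p$ if and only if its log pullback under the blow-up of $p$ is log canonical at every point of $E$.
\end{itemize}

\begin{lem}\label{lem:adj}
Let $\Omega$ be an effective $\bbQ$-divisor on a surface $X$, and let $p\in X$.
\begin{itemize}
\item[(i)] Let $C\not\subset\Supp(\Omega)$ be an irreducible curve through $p$, non-singular at $p$, with $(C\cdot\Omega)_p\leq1$. Then $(X,C+\Omega)$ is log canonical at $p$.
\item[(ii)] If $\mult_p\Omega\leq1$, then $(X,\Omega)$ is log canonical at $p$.
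\end{itemize}
\end{lem}

\begin{proof}
Call a $\bbQ$-divisor \emph{good at $p$} if near $p$ it is bounded above by some $C+\Omega$ as in (i). Since $m:=\mult_p\Omega\leq(C\cdot\Omega)_p\leq1$, its components through $p$ have coefficients at most $1$. By induction on the number of blow-ups, (i) follows once we show that the log pullback $\widetilde C+\widetilde\Omega+mE$ of $C+\Omega$ is good at every $q\in E$.

If $q\in\widetilde C$, this holds because
\[
\bigl(\widetilde C\cdot(\widetilde\Omega+mE)\bigr)_q=(C\cdot\Omega)_p\leq1.
\]
If $q\notin\widetilde C$, then the log pullback is at most $E+\widetilde\Omega$ near $q$, and $(E\cdot\widetilde\Omega)_q\leq m\leq1$.

For (ii), apply (i) to a curve $C$ with a general tangent direction at $p$, so that $(C\cdot\Omega)_p=\mult_p\Omega$.
\end{proof}

In particular, a pair with simple normal crossing support and coefficients at most $1$ is log canonical.

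\begin{lem}[Plane lemma]\label{lem:plane}
Let $B$ be an effective $\bbQ$-divisor on $\bbP^2$ with $\deg B\leq2$, in which every line has coefficient at most $1$. Then $(\bbP^2,B)$ is log canonical.
\end{lem}

\begin{proof}
Let $p\in\bbP^2$ and $m=\mult_pB$. By Lemma \ref{lem:adj}(ii) we may assume $m>1$. Then the log pullback $B'=\widetilde B+(m-1)E$ under the blow-up of $p$ is effective. Any $q\in E$ lies on the strict transform $F$ of a line through $p$. Write $B'=aF+\Omega$ with $F\not\subset\Supp(\Omega)$. We have $a\leq1$ by hypothesis, and $F^2=0$, so
\[
(F\cdot\Omega)_q\leq F\cdot\Omega=F\cdot B'=(\deg B-m)+(m-1)\leq1.
\]
By Lemma \ref{lem:adj}(i), the divisor $B'\leq F+\Omega$ gives a log canonical pair at $q$.
\end{proof}

\subsection{del Pezzo surfaces}
We use two classical facts, valid in every characteristic. See \cite[Thm.~24.4]{Manin} for the first and \cite[Thm.~III.3.5]{Kollar} for the second.

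\begin{thm}\label{thm:dP}
Let $S$ be a del Pezzo surface.
\begin{itemize}
\item[(i)] If $K_S^2=4$, then $S$ is the blow-up of $\bbP^2$ at five distinct points.
\item[(ii)] If $K_S^2=2$, then $|-K_S|$ defines a finite morphism $\varphi\colon S\to\bbP^2$ of degree $2$. The members of $|-K_S|$ are the pullbacks of lines.
\end{itemize}
\end{thm}

\section{del Pezzo surface of degree 4}\label{sec:4}
\subsection{Models of $S$}
Let $K_S^2=4$. A \emph{model} of $S$ is a morphism $\pi\colon S\to\bbP^2$ which is the blow-up of five distinct points $p_1,\dots,p_5$. No three of these points are collinear, since $-K_S$ is ample. Let $E_i$ be the exceptional curve over $p_i$, and let $L_{ij}$ be the strict transform of the line through $p_i$ and $p_j$.

\begin{lem}\label{lem:model}
For every $p\in S$, some model is an isomorphism near $p$.
\end{lem}

\begin{proof}
Take any model $\pi$. If it is not an isomorphism near $p$, we may assume $p\in E_1$. The four curves $L_{1j}$ meet $E_1$ at distinct points, so after renumbering $p\notin L_{12}\cup L_{13}$. Compose $\pi$ with the quadratic transformation centred at $p_1,p_2,p_3$. The result is a model with exceptional curves $L_{12},L_{13},L_{23},E_4,E_5$. The last three are disjoint from $E_1$, so none of the five contains $p$.
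\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in degree 4}
In any model, let $C_0$ be the strict transform of the conic through $p_1,\dots,p_5$. As in \cite[Rem.~1.14]{CPW}, we have
\[
\tfrac32C_0+\tfrac12(E_1+\dots+E_5)\simq-K_S,
\]
and therefore $\glct(S)\leq\frac23$.

Conversely, let $D\simq-K_S$ be effective and let $p\in S$. Choose a model $\pi$ which is an isomorphism near $p$, and put $B=\pi_*D$, so that $\deg B=3$. Write $D=\widetilde B+\sum e_iE_i$ with $e_i\geq0$. From $D\cdot E_i=1$ we get
\[
\mult_{p_i}B=1+e_i\geq1.
\]
Let $\ell\subset\bbP^2$ be a line and write $B=a\ell+\Omega$ with $\ell\not\subset\Supp(\Omega)$. Choose three of the $p_i$ lying off $\ell$. They are not collinear, so there is an irreducible conic $Q\not\subset\Supp(B)$ through them. B\'ezout's theorem gives
\[
2(3-a)=Q\cdot\Omega\geq3,
\]
that is, $a\leq\frac32$. Thus Lemma \ref{lem:plane} applies to $\frac23B$, and $(S,\frac23D)$ is log canonical at $p$. Hence $\glct(S)=\frac23$.\qed

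\section{del Pezzo surface of degree 2}\label{sec:2}
Let $K_S^2=2$ and let $\varphi\colon S\to\bbP^2$ be as in Theorem \ref{thm:dP}(ii). The affine equations of the lines through $\varphi(p)$ represent all non-zero cotangent vectors at $\varphi(p)$. So $\varphi$ fails to be \'etale at $p$ exactly when some member of $|-K_S|$ is singular at $p$. Such a member is unique: two distinct members meet only in a fibre of $\varphi$, and their intersection number is $2<4$.

\subsection{Anticanonical curves}
\begin{lem}\label{lem:members}
Every $C\in|-K_S|$ is of one of the following types:
\begin{itemize}
\item[(i)] an integral curve, with at worst a node or a cusp;
\item[(ii)] a sum $L+L'$ of two distinct curves, each mapped isomorphically onto a line by $\varphi$, with $-K_S\cdot L=-K_S\cdot L'=1$ and $L\cdot L'=2$.
\end{itemize}
Moreover, $\lct(S,C)$ equals $\frac34$ if $C$ has a tacnode, $\frac56$ if $C$ has a cusp, and $1$ otherwise.
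\end{lem}

\begin{proof}
If $C$ is integral, then (i) holds because $p_a(C)=1$. Otherwise, since $-K_S\cdot C=2$, we have $C=L+L'$ with $L,L'$ integral of anticanonical degree $1$. Each maps birationally, hence isomorphically, onto a line. The genus formula gives $L^2=-1$, so $L\cdot L'=L\cdot C-L^2=2$ and $L\neq L'$. In this case $C$ has two nodes or one tacnode.

A node, a tacnode and a cusp acquire simple normal crossings after one, two and three blow-ups respectively. The exceptional coefficients in the log pullback of $\lambda C$ are
\[
(2\lambda-1),\qquad(2\lambda-1,\ 4\lambda-2),\qquad(2\lambda-1,\ 3\lambda-2,\ 6\lambda-4).
\]
These give the stated thresholds.
\end{proof}

Over $\mathbb{C}$, the next lemma says that the branch quartic of $\varphi$ has a flex.

\begin{lem}\label{lem:flex}
Some member of $|-K_S|$ has a cusp or a tacnode.
\end{lem}

\begin{proof}
The Jacobian determinant of $\varphi$ is a section of the ample line bundle $\calO_S(K_S-\varphi^*K_{\bbP^2})\cong\calO_S(-2K_S)$. So it vanishes along some integral projective curve $\Gamma$. For $p\in\Gamma$, the sections in $V=H^0(S,\calO_S(-K_S))$ vanishing to order at least $2$ at $p$ form a one-dimensional space $M_p$. These spaces are the kernels of the $1$-jet map, which thus has constant rank on $\Gamma$. Hence they form a line subbundle $M\subset V\otimes\calO_\Gamma$. The corresponding morphism $\gamma\colon\Gamma\to|-K_S|$ is not constant, as no member is singular along a curve by Lemma \ref{lem:members}. Therefore $M^{-1}=\gamma^*\calO(1)$ has positive degree.

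In local coordinates $x,y$ at $p$, write $s\in M_p$ as
\[
s=(ax^2+bxy+cy^2+\text{higher order terms})\,\partial_x\wedge\partial_y,
\]
and put $\delta(s)=b^2-4ac$. Substituting new coordinates, with Jacobian determinant $J$ at $p$, multiplies the discriminant of the quadratic form by $J^2$. The change of frame $\partial_x\wedge\partial_y$ divides the form by $J$. So $\delta(s)$ is independent of the coordinates. Taylor coefficients vary regularly with $p$, and $\delta$ is quadratic in $s$, so $\delta$ is a section of $M^{-2}$.

As $\deg M^{-2}>0$, this section vanishes at some $p\in\Gamma$. In every characteristic, a binary quadratic form with zero discriminant is a square. So the curve $\gamma(p)$ has a singularity at $p$ which is not a node, and Lemma \ref{lem:members} finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} in degree 2}
\begin{prop}\label{prop:2}
Let $D\simq-K_S$ be an effective $\bbQ$-divisor whose support contains no member of $|-K_S|$. Then $(S,D)$ is log canonical.
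\end{prop}

\begin{proof}
Let $p\in S$. Suppose first that some $C\in|-K_S|$ is singular at $p$. If $C$ is integral, then $2=C\cdot D\geq2\mult_pD$. If $C=L+L'$, then both components contain $p$, and one of them, say $L'$, is not in $\Supp(D)$. Then $1=L'\cdot D\geq\mult_pD$. In both cases Lemma \ref{lem:adj}(ii) applies.

Otherwise $\varphi$ is \'etale at $p$. The divisor $B=\varphi_*D$ has degree $-K_S\cdot D=2$. Suppose that a line $\ell$ has coefficient $a>0$ in $B$. Then $\Supp(D)$ contains some component of $\varphi^*\ell$, but not all of them. So $\varphi^*\ell=L+L'$, where $L$ has coefficient $a$ in $D$ and $L'\not\subset\Supp(D)$. Hence $1=L'\cdot D\geq2a$. By Lemma \ref{lem:plane}, the pair $(\bbP^2,B)$ is log canonical, and so $(S,\varphi^*B)$ is log canonical at $p$. Since $\varphi$ is finite, we have $D\leq\varphi^*B$, and $(S,D)$ is log canonical at $p$.
\end{proof}

By Lemmas \ref{lem:members} and \ref{lem:flex}, the minimum of $\lct(S,C)$ over $C\in|-K_S|$ is exactly $\omega$. In particular $\glct(S)\leq\omega$.

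Conversely, let $D\simq-K_S$ be effective. If $\Supp(D)$ contains a member of $|-K_S|$, subtract the largest multiple of that member which leaves the divisor effective. This removes a component from the support. After finitely many such steps we reach
\[
D=\sum t_iC_i+D_0,\qquad C_i\in|-K_S|,\quad t_i\in\bbQ_{>0},
\]
where $D_0$ is effective and its support contains no member of $|-K_S|$. Put $t=1-\sum t_i$, so that $D_0\simq-tK_S$. As $-K_S$ is ample, either $t=0$ and $D_0=0$, or $t>0$. In the second case $(S,\frac1tD_0)$ is log canonical by Proposition \ref{prop:2}.

Thus $\omega D$ is a convex combination of the divisors $\omega C_i$ and, when $t>0$, of $\frac{\omega}{t}D_0$. Each of these gives a log canonical pair, so $(S,\omega D)$ is log canonical. Hence $\glct(S)=\omega$, and Theorem \ref{thm:main} is proved.\qed

\begin{thebibliography}{dFEM}

\bibitem[Ch1]{Ch08}
I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces}, Geom. Funct. Anal. \textbf{18} (2008), 1118--1144; arXiv:math/0703175.

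\bibitem[Ch2]{Ch14}
I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities}, in: Automorphisms in birational and affine geometry, Springer, 2014; arXiv:1311.5260.

\bibitem[CPW]{CPW}
I.~Cheltsov, J.~Park and J.~Won, \emph{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564; arXiv:1303.2648.

\bibitem[CT]{CT}
P.~Cascini and H.~Tanaka, \emph{Smooth rational surfaces violating Kawamata--Viehweg vanishing}, Eur. J. Math. \textbf{4} (2018), 162--176.

\bibitem[dFEM]{dFEM}
T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003), 219--236; arXiv:math/0212211.

\bibitem[Ko]{Kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[Ma]{Manin}
Yu.~I.~Manin, \emph{Cubic forms: algebra, geometry, arithmetic}, 2nd ed., North-Holland, 1986.

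\bibitem[MG]{MG}
J.~Martinez-Garcia, \emph{Log canonical thresholds of del Pezzo surfaces in characteristic $p$}, Manuscripta Math. \textbf{145} (2014), 89--110; arXiv:1203.0995.

\bibitem[Pa]{Park}
J.~Park, \emph{Birational maps of del Pezzo fibrations}, J. Reine Angew. Math. \textbf{538} (2001), 213--221.

\end{thebibliography}

\end{document}
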